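\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Finite volume mean values in integrable\\[2mm] models with non-diagonal scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study finite volume mean values of local operators in integrable theories with an arbitrary factorized $S$-matrix, to all orders in the inverse volume. We show that the formula conjectured for them by P\'almai and Tak\'acs is false. In the sine-Gordon model it fails for four-particle states, at every coupling for which the scattering is non-diagonal. We derive the correct formula, for any number of particles, from the formula for off-diagonal matrix elements. It is a sum over partitions of the rapidities, in which the form factors and the Gaudin determinants are replaced by explicit matrices. In the multicomponent Bose gas we prove that it is exact.

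We also prove that the symmetric diagonal limit of a form factor is finite in every eigenvector of the transfer matrix. This answers a question of Heged\H{u}s.
\end{abstract}

\section{Introduction}

The form factor bootstrap determines the matrix elements of local operators of a massive integrable field theory on the infinite line \cite{Smi}. For applications at finite temperature and out of equilibrium one needs them on a circle of length $L$. In the Bethe--Yang approximation one keeps all powers of $1/L$ and drops exponentially small terms. A matrix element between states with different rapidities is then the infinite volume form factor divided by a normalization factor \cite{PT1}. Mean values are more difficult, because form factors have poles at coinciding rapidities.

For diagonal scattering the answer is known. Two equivalent sums over partitions were proposed in \cite{Sal,PT2}. They were proved for the Lieb--Liniger model in \cite{Poz}, where their thermodynamic limit was identified with the LeClair--Mussardo series \cite{LM}. In field theory they were derived from the off-diagonal formula in \cite{BW}.

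The extension to non-diagonal scattering was raised as a problem in \cite{Poz,PGK,BW}. The off-diagonal formula in this case was given in \cite{FT,FPT,PGK}. For the mean values P\'almai and Tak\'acs \cite{PaT} proposed a general conjecture and tested it numerically on soliton--antisoliton states of the sine-Gordon model. Heged\H{u}s \cite{Heg} confirmed it for the trace of the stress tensor and the $U(1)$ current, in states with up to three particles. He pointed out that even the finiteness of the limits entering the conjecture was unproved. For models with $\mathfrak{gl}(2|1)$ and $\mathfrak{gl}(3)$ symmetry a different expansion was obtained in \cite{HPP}. It involves partitions of the auxiliary Bethe roots and relies on the nested algebraic Bethe ansatz for these algebras.

In this paper we settle the conjecture. We prove that the limits entering it are always finite. Nevertheless, for four particles it is wrong already at order $L^{-2}$, the first order in which the interaction is visible. We find the correct formula for an arbitrary $S$-matrix and identify the terms that the conjecture omits.

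The counterexample uses only the Bethe--Yang energy levels. The general formula uses the kinematical pole axiom and one physical input, similar to that of \cite{BW}: the off-diagonal formula is taken to hold between sectors with different twists, and the matrix elements to be continuous in the twist. In a relativistic theory this input serves as our definition of the mean value. In the multicomponent Bose gas we prove it from the wave functions.

Our method goes back to the sum formulas for scalar products of Bethe vectors, which are bilinear in a highest coefficient. See \cite{Kor} for $\mathfrak{gl}(2)$, \cite{Res} for $\mathfrak{gl}(3)$ and \cite{HLPRS} for $\mathfrak{gl}(2|1)$. We regard the sum over partitions as an associative product and construct a highest coefficient directly from the $S$-matrix. Conjugation by it removes all kinematical poles, and the Bethe--Yang equations make matrix elements cyclic with respect to this product. No diagonalization of the transfer matrix is needed.

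The plan of the paper is the following. Section~\ref{S-M} describes the models and recalls the conjecture. The product is introduced in section~\ref{S-P}. Our results are stated in section~\ref{S-G} and proved in sections~\ref{S-H}--\ref{S-4}. Section~\ref{S-B} treats the Bose gas. Two auxiliary lemmas are proved in the appendices.

\section{Description of the models\label{S-M}}

\subsection{Factorized scattering on a circle}

A particle has a rapidity $\theta$, a momentum $p(\theta)$, and an internal state in a finite-dimensional Hilbert space $V$. The function $p$ is real-analytic and $p'>0$. In a relativistic theory $p(\theta)=M\sinh\theta$. The matrix $S(\theta)\in\End(V\otimes V)$ is holomorphic near the real axis and unitary on it.

We label the particles by the set $I=\{1,\dots,n\}$ and give particle $j$ its own copy $V_j$ of $V$. For $A\subset I$ we put $V_A=\bigotimes_{j\in A}V_j$ and $A^c=I\setminus A$. Operators are extended by the identity to the factors on which they do not act. The operators $S_{jk}=S(\theta_j-\theta_k)$ in $V_j\otimes V_k$ satisfy
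\begin{equation}\label{YB}
S_{jk}S_{kj}=1,\qquad S_{jk}S_{jl}S_{kl}=S_{kl}S_{jl}S_{jk}.
\end{equation}

Let $w$ be an ordering of a subset $A$. Pass from the increasing order to $w$ by exchanges of neighbours, and multiply on the left by $S_{jk}$ at each exchange $(j,k)\to(k,j)$. By \eqref{YB} the result $S_w(\theta)\in\End(V_A)$ depends only on $w$. We write $S_{B|C}$ if $w$ consists of the subset $B$ followed by the subset $C$, each in increasing order, and similarly for three subsets. Then
\begin{equation}\label{S3}
S_{B|C|D}=S_{B|C}\,S_{B\cup C|D}=S_{C|D}\,S_{B|C\cup D}.
\end{equation}

The unitary operators
\begin{equation}
T_j=S_{j|I\setminus j}^{-1}\,S_{I\setminus j|j}=S_{j,j-1}\cdots S_{j1}\,S_{jn}\cdots S_{j,j+1}
\end{equation}
commute \cite{Yang}. If $S(0)=-P$, where $P$ is the permutation, they are, up to a sign, the values of the transfer matrix at the points $\theta_j$. A common unit eigenvector $\Psi$ is called a \emph{polarization}. The Bethe--Yang equations are
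\begin{equation}\label{BY}
T_j\Psi=e^{i\delta_j}\Psi,\qquad Q_j\equiv Lp(\theta_j)+\delta_j\in2\pi\mathbb{Z}.
\end{equation}
A polarization is \emph{analytic} if it belongs to a family of polarizations $\Psi(\theta)$ that is real-analytic in the rapidities. This is the case, for example, if the eigenvalue is simple in a sector with fixed charges. An analytic polarization has a Gaudin matrix and a density of states
\begin{equation}
G_{jk}=\partial Q_j/\partial\theta_k,\qquad \rho=\det G.
\end{equation}

A \emph{twist} $\gamma$ is a collection of operators $\gamma_j=e^{ia_j}g$ in the spaces $V_j$. Here the $a_j$ are real, and $g$ is a unitary matrix such that $g\otimes g$ commutes with $S(\theta)$. The twisted Bethe--Yang equations for real rapidities $\theta'_j$ and a unit vector $\Psi'$ are
\begin{equation}\label{tBY}
e^{iLp(\theta'_j)}S_{I\setminus j|j}(\theta')\Psi'=\gamma_j\,S_{j|I\setminus j}(\theta')\Psi'.
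\end{equation}

\subsection{Form factors and known results}

Fix pairwise distinct real $\theta_j$ and put $\theta'_j=\theta_j+\eps_j$ and $\eps_A=\prod_{j\in A}\eps_j$. Let $F_A\in\End(V_A)$ be the infinite volume form factor of an operator $\cO$, with rapidities $\theta'_j$ in the bra and $\theta_j$ in the ket, $j\in A$. One-particle states are normalized to $2\pi\delta(\theta'-\theta)$, and $F_\emptyset$ is the vacuum expectation value.

We use one property of form factors, the kinematical pole axiom in its crossed form \cite{Smi,PGK}. It says that $\eps_AF_A$ is holomorphic near $\eps=0$ and that, for $j\in A$ and $B=A\setminus j$,
\begin{equation}\label{kin}
\Res_{\eps_j=0}F_A=i\,S_{j|B}(\theta')^{-1}F_B\,S_{j|B}(\theta)-i\,S_{B|j}(\theta')^{-1}F_B\,\gamma_j\,S_{B|j}(\theta).
\end{equation}
For a local operator $\gamma_j=1$. A non-trivial twist describes a semi-local operator, such as $e^{ia\beta\Phi}$ with non-integer $a$ in the sine-Gordon model.

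Let $(\theta,\Psi)$ solve \eqref{BY}, let $(\theta',\Psi')$ solve \eqref{tBY}, and let the two states have no common rapidity. The off-diagonal formula \cite{PT1,FT,FPT}, written here with a twist, gives the finite volume matrix element as
\begin{equation}\label{off}
\la\Psi'|F_I|\Psi\ra\big/\sqrt{\rho\rho'}.
\end{equation}

To state the conjecture of \cite{PaT}, choose for each $A$ an orthonormal basis of analytic polarizations $\Psi_A^s$ of the particles of $A$ taken alone. Let $\rho^s(A)$ be their densities of states. Define the branching coefficients and the symmetric form factors by
\begin{gather}
S_{A|A^c}\Psi=\sum_{s,t}C_{st}(A)\,\Psi^s_A\otimes\Psi^t_{A^c},\label{branch}\\
\cF^s(A)=\lim_{\eps\to0}\la\Psi^s_A|F_A|\Psi^s_A\ra\Big|_{\eps_j=\eps,\ j\in A}.\label{sym}
\end{gather}
The conjecture \cite[eq.~(3.2)]{PaT} is that, up to exponentially small terms, the mean value equals
\begin{equation}\label{PT}
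\la\cO\ra_{\rm PT}=\frac1\rho\sum_{A\subset I}\sum_{s,t}|C_{st}(A)|^2\,\cF^s(A)\,\rho^t(A^c).
\end{equation}
The factor $S_{A|A^c}$ in \eqref{branch} is not written in \cite{PaT}. We include it because it makes \eqref{PT} independent of the numbering of the particles. Our counterexample covers both readings. All estimates for large $L$ are understood uniformly on compact sets of pairwise distinct rapidities.

\section{Sums over partitions\label{S-P}}

\subsection{The product of kernels}

A \emph{kernel} $X$ is a collection of functions $X_A\in\End(V_A)$, $A\subset I$, such that $X_A$ depends only on the $\eps_j$ with $j\in A$, and $\eps_AX_A$ is holomorphic near $\eps=0$. The kernel is \emph{holomorphic} if all the $X_A$ are. We define
\begin{equation}\label{prod}
(X*Y)_A=\sum S_{B|C}(\theta')^{-1}\,(X_B\otimes Y_C)\,S_{B|C}(\theta),
\end{equation}
where the sum runs over all $B\subset A$, and $C=A\setminus B$.

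This product is associative by \eqref{S3}. Let $e_A$ be the kernel whose only non-zero component is the identity of $V_A$. The unit of the product is $\one=e_\emptyset$. Every kernel with $X_\emptyset=1$ is invertible, because $X-\one$ is nilpotent. For disjoint $B$ and $C$ we have
\begin{equation}\label{ee}
e_B*e_C=e_{B\cup C}\qquad\text{if }\eps_k=0\text{ for all }k\in B\cup C.
\end{equation}
A twist $\gamma$ and a real number $x$ define commuting automorphisms
\begin{equation}
\gamma(X)_A=\Bigl(\prod_{j\in A}\gamma_j\Bigr)X_A,\qquad
\alpha_x(X)_A=\Bigl(\prod_{j\in A}e^{ix(p(\theta_j)-p(\theta'_j))}\Bigr)X_A.
\end{equation}

Let $\Res_jX$ be the collection of residues at $\eps_j=0$. Its components with $j\notin A$ vanish. In each term of \eqref{prod} at most one factor is singular at $\eps_j=0$. Hence
\begin{equation}\label{Leib}
\Res_j(X*Y)=(\Res_jX)*Y+X*(\Res_jY).
\end{equation}
Here and in all formulas for $\Res_j$, the right-hand side is evaluated at $\eps_j=0$. This is legitimate, since a factor multiplying $\Res_jX$ or $e_j$ contributes only through its components that do not contain $j$. The axiom \eqref{kin} now reads
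\begin{equation}\label{kin2}
\Res_jF=i\,e_j*F-i\,F*\gamma(e_j).
\end{equation}

\subsection{Cyclic property}

\begin{lemma}\label{L-cyc}
Let $\theta$ and $\theta'$ be real, let $|\lambda_j|=1$, and let $\beta$ be a twist. Suppose that for all $j$
\begin{equation}\label{hyp}
\begin{aligned}
S_{I\setminus j|j}(\theta)\Psi&=\lambda_j\,S_{j|I\setminus j}(\theta)\Psi,\\
S_{I\setminus j|j}(\theta')\Psi'&=\lambda_j\beta_j\,S_{j|I\setminus j}(\theta')\Psi'.
\end{aligned}
\end{equation}
Then the functional $\omega(X)=\la\Psi'|X_I|\Psi\ra$ satisfies
\begin{equation}\label{cyc}
\omega(X*Y)=\omega\bigl(Y*\beta(X)\bigr),
\end{equation}
provided that the components occurring here are finite at the given $\eps$.
\end{lemma}

\begin{proof}
Multiply \eqref{hyp} by $S_w$, where $w$ is any ordering of $I\setminus j$. We obtain the same relations between the orderings $(w,j)$ and $(j,w)$. Let $C=B^c$, and move the elements of $B$ one after another from the first place to the last. This gives
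\[
S_{C|B}(\theta)\Psi=\lambda_BS_{B|C}(\theta)\Psi,\qquad
S_{C|B}(\theta')\Psi'=\lambda_B\beta_BS_{B|C}(\theta')\Psi',
\]
where $\lambda_B$ and $\beta_B$ are the products over $B$. Since they are unitary,
\[
\la S_{C|B}(\theta')\Psi'|\,Y_C\otimes\beta_BX_B\,|S_{C|B}(\theta)\Psi\ra
=\la S_{B|C}(\theta')\Psi'|\,X_B\otimes Y_C\,|S_{B|C}(\theta)\Psi\ra.
\]
Summation over $B$ gives \eqref{cyc}.
\end{proof}

For solutions of \eqref{BY} and \eqref{tBY} the lemma applies with $\beta=\gamma\alpha_L$.

\section{General form of the mean value\label{S-G}}

From now on $F$ satisfies \eqref{kin} with $\gamma=1$. We define the mean value as the limit of \eqref{off} when the twist is removed.

\begin{Def}\label{D-mean}
Let $(\theta,\Psi)$ solve \eqref{BY}. An approximating sequence consists of
\begin{itemize}
\item twists $\gamma^{(m)}\to1$;
\item solutions $F^{(m)}$ of \eqref{kin} with these twists, such that $\eps_AF_A^{(m)}\to\eps_AF_A$ uniformly on a fixed complex neighbourhood of $\eps=0$;
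\item solutions $(\theta^{(m)},\Psi^{(m)})\to(\theta,\Psi)$ of \eqref{tBY} with these twists, such that $\theta_j^{(m)}\ne\theta_j$ for all $j$.
\end{itemize}
The mean value is $\la\cO\ra=\cN/\rho$, where
\begin{equation}\label{defN}
\cN=\lim_{m\to\infty}\la\Psi^{(m)}|F^{(m)}_I|\Psi\ra\Big|_{\theta'=\theta^{(m)}}.
\end{equation}
\end{Def}

\begin{Def}
The highest coefficient is the kernel $Z_A=W_A\prod_{j\in A}(i\eps_j)^{-1}$, where $W_\emptyset=1$ and
\begin{equation}\label{W}
W_A=S_{B|m}(\theta')^{-1}\,W_B\,S_{B|m}(\theta)\Big|_{\eps_m=0},\qquad m=\min A,\quad B=A\setminus m.
\end{equation}
\end{Def}

Thus $W_A$ is an explicit product of $S$-matrices. Our main result is the following.

\begin{prop}\label{P-main}
The kernels
\begin{equation}\label{RN}
R=Z*F*Z^{-1},\qquad N=Z*\alpha_L(Z)^{-1}
\end{equation}
are holomorphic. Denote by $\hat F_A$ and $\hat\rho_A$ the values of $R_A$ and $N_A$ at $\eps=0$. Approximating sequences exist, and for each of them the limit \eqref{defN} exists and equals
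\begin{equation}\label{main}
\cN=\sum_{A\subset I}\la\Psi|\,S_{A|A^c}^{-1}\,\bigl(\hat F_A\otimes\hat\rho_{A^c}\bigr)\,S_{A|A^c}\,|\Psi\ra.
\end{equation}
\end{prop}

The matrices $\hat F_A$ and $\hat\rho_A$ depend only on the rapidities in $A$. The first is independent of $L$. The second is a polynomial in $L$ and is independent of the operator. For example, with $z_j=Lp'(\theta_j)$,
\begin{equation}
\hat\rho_\emptyset=1,\qquad\hat\rho_{\{j\}}=z_j,\qquad\hat\rho_{\{1,2\}}=z_1z_2-i(z_1+z_2)S_{12}^{-1}S'_{12}.
\end{equation}
Their diagonal elements are the quantities that enter the conjecture.

\begin{prop}\label{P-diag}
For every polarization $\Psi^s_A$ the limit \eqref{sym} is finite, and
\begin{equation}\label{diagF}
\la\Psi_A^s|\hat F_A|\Psi_A^s\ra=\cF^s(A).
\end{equation}
If the polarization is analytic, then also
\begin{equation}\label{diagrho}
\la\Psi_A^s|\hat\rho_A|\Psi_A^s\ra=\rho^s(A).
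\end{equation}
\end{prop}

The first statement solves the problem posed in \cite{Heg}. Substituting \eqref{branch} into \eqref{main} we obtain
\begin{equation}\label{four}
\la\cO\ra=\frac1\rho\sum_{A\subset I}\ \sum_{s,t,s',t'}\overline{C_{st}(A)}\,C_{s't'}(A)\,
\la\Psi^s_A|\hat F_A|\Psi_A^{s'}\ra\,\la\Psi^t_{A^c}|\hat\rho_{A^c}|\Psi_{A^c}^{t'}\ra.
\end{equation}
So \eqref{PT} is exactly the part of this sum with $s=s'$ and $t=t'$. It omits the interference between different polarizations of the subsets.

\begin{rmk}
In the sine-Gordon model the omitted terms vanish for $n\le3$, if $\cO$ is invariant under the topological $U(1)$ and under charge conjugation. Indeed, $\hat F_A$ and $\hat\rho_A$ then commute with these symmetries. For $|A|\le2$ the space $V_A$ is a sum of inequivalent irreducible representations, so both matrices are diagonal. For $A=\emptyset$ and $A=I$ there is no interference, since $\Psi$ is itself a basis vector. This explains the agreement found for $\cos\beta\Phi$ in \cite{PaT,Heg}.
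\end{rmk}

There is also a representation with scalar coefficients. Let $\Psi$ be analytic. Shift only the rapidities in $A$, that is, put $\eps_k=0$ for $k\notin A$, and consider
\begin{equation}\label{fA}
f_A=\la S_{A|A^c}(\theta')\Psi(\theta')|\,F_A\,|S_{A|A^c}(\theta)\Psi(\theta)\ra.
\end{equation}
The \emph{connected form factor} $F^c_A(\Psi)$ is the constant term of the Laurent series of $f_A$ in the variables $\eps_j$, $j\in A$. It involves only the form factor $F_A$, but depends on the polarization of all $n$ particles.

\begin{prop}\label{P-conn}
For every analytic polarization, whether or not $Q_j\in2\pi\mathbb Z$, the right-hand side of \eqref{main} equals
\begin{equation}\label{conn}
\sum_{A\subset I}F^c_A(\Psi)\,\det_{j,k\in A^c}G_{jk}.
\end{equation}
\end{prop}

For $\dim V=1$, \eqref{main} and \eqref{conn} are the formulas of \cite{PT2} and \cite{Sal}, respectively.

Finally, we show that the conjecture fails, and that no other definition of $\cF^s(A)$ can save it. We use the sine-Gordon coupling $\xi=\beta^2/(8\pi-\beta^2)$. The scattering is non-diagonal precisely when $\sin(\pi/\xi)\ne0$. Let $\Theta$ be the trace of the stress tensor, which is proportional to $\cos\beta\Phi$, with its vacuum value subtracted.

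\begin{prop}\label{P-false}
Let $\sin(\pi/\xi)\ne0$. Let $\cF^s(A)$ be any continuous functions of the rapidities, independent of $L$, for which \eqref{PT} gives $\la\Theta\ra$ up to $o(L^{-2})$ in the states with at most two particles. Then there is an analytic polarization of three solitons and one antisoliton, defined near $\theta=0$, for which
\begin{equation}\label{error}
\la\Theta\ra-\la\Theta\ra_{\rm PT}=\frac{D(\theta)}{L^2}+O(L^{-3}),\qquad D(0)=\frac{8}{\xi\sin(\pi/\xi)}.
\end{equation}
The function $D$ is analytic near $\theta=0$. If the factor $S_{A|A^c}$ is omitted from \eqref{branch}, the same holds with $16$ in place of $8$.
\end{prop}

\section{Highest coefficient\label{S-H}}

\subsection{Residues}

\begin{lemma}
The highest coefficient satisfies
\begin{equation}\label{resZ}
\Res_jZ=-i\,Z*e_j,\qquad\Res_jZ^{-1}=i\,e_j*Z^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first relation says that $W_A=(W*e_j)_A$ at $\eps_j=0$, for each $j\in A$. We use induction on $|A|$. Let $m=\min A$. For $j=m$ the claim is the definition \eqref{W}.

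Let $j>m$. Both sides are independent of $\eps_m$. For the right-hand side this holds because $W_{A\setminus j}$ is independent of $\eps_m$, while $S_{A\setminus j|j}$ contains only factors $S_{jk}$ with $k>j$. We may therefore put $\eps_m=\eps_j=0$. Using in turn \eqref{W}, the induction hypothesis, \eqref{ee} and \eqref{W} again, we find
\[
W_A=(W*e_m)_A=(W*e_j*e_m)_A=(W*e_m*e_j)_A=(W*e_j)_A.
\]
The second relation follows from the first by applying \eqref{Leib} to $Z*Z^{-1}=\one$.
\end{proof}

For any kernel $X$ and any twist $\gamma$, equations \eqref{Leib} and \eqref{resZ} give
\begin{equation}\label{conj}
\Res_j\bigl(Z*X*\gamma(Z)^{-1}\bigr)=Z*\bigl(\Res_jX-i\,e_j*X+i\,X*\gamma(e_j)\bigr)*\gamma(Z)^{-1}.
\end{equation}
A kernel whose residues all vanish is holomorphic, because its numerators are divisible by each $\eps_j$. Hence \emph{$X$ satisfies the axiom \eqref{kin2} if and only if $Z*X*\gamma(Z)^{-1}$ is holomorphic}.

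\subsection{The sum formula}

\begin{proof}[Proof of proposition~\ref{P-main}]
We have just seen that $R$ is holomorphic. Since $\alpha_L(e_j)=e_j$ at $\eps_j=0$, equations \eqref{Leib} and \eqref{resZ} give $\Res_jN=0$. So $N$ is holomorphic too.

Take an approximating sequence. By \eqref{conj} the kernels
\[
R^{(m)}=Z*F^{(m)}*\gamma^{(m)}(Z)^{-1}
\]
are holomorphic. They converge to $R$ uniformly on a small torus $|\eps_j|=r$, and hence, by the maximum principle, on the polydisc that it bounds.

Apply lemma~\ref{L-cyc} with $\Psi'=\Psi^{(m)}$ and $\beta=\gamma\alpha_L$, where $\gamma=\gamma^{(m)}$. We obtain
\begin{equation}\label{key}
\begin{aligned}
\omega(F^{(m)})&=\omega\bigl(Z^{-1}*R^{(m)}*\gamma(Z)\bigr)\\
&=\omega\bigl(R^{(m)}*\gamma(Z)*\gamma\alpha_L(Z)^{-1}\bigr)=\omega\bigl(R^{(m)}*\gamma(N)\bigr).
\end{aligned}
\end{equation}
Both kernels in the last expression are holomorphic. Its limit is therefore $\la\Psi|(R*N)_I|\Psi\ra$ at $\eps=0$, which is \eqref{main}.

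It remains to exhibit an approximating sequence. Take real non-zero $t_m\to0$ and put $\theta_j^{(m)}=\theta_j+t_m$ and $\Psi^{(m)}=\Psi$. A common shift of the rapidities does not change $S_w$. Hence \eqref{tBY} holds with $g=1$ and $a_j=L\bigl(p(\theta_j+t_m)-p(\theta_j)\bigr)$. By \eqref{conj} we may take $F^{(m)}=Z^{-1}*R*\gamma^{(m)}(Z)$.
\end{proof}

\subsection{Symmetric limit}

\begin{proof}[Proof of \eqref{diagF}]
The matrix $\hat F_A$ involves only subsets of $A$, so we may assume $A=I$. Let all $\eps_j$ be equal to a real $\eps\ne0$. Then $S_w(\theta')=S_w(\theta)$, and lemma~\ref{L-cyc} applies with $\Psi'=\Psi$, $\lambda_j=e^{i\delta_j}$ and $\beta=1$. Therefore
\[
\omega(F)=\omega(Z^{-1}*R*Z)=\omega(R*Z*Z^{-1})=\omega(R).
\]
The right-hand side is holomorphic at $\eps=0$, where it equals $\la\Psi|\hat F_I|\Psi\ra$.
\end{proof}

\section{Representation by connected form factors\label{S-C}}

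The cyclic property turns the matrix equation \eqref{kin} into a scalar recursion. This recursion has the form met for diagonal scattering in \cite{PT2,BW}.

\begin{proof}[Proof of proposition~\ref{P-conn}]
Let $\gamma_j=e^{ia_j}$ and $F^a=Z^{-1}*R*\gamma(Z)$, so that $F^0=F$. Take $\Psi'=\Psi(\theta')$ with real $\theta'$. Lemma~\ref{L-cyc} applies with
\[
\beta_j=e^{i\delta_j(\theta')-i\delta_j(\theta)}.
\]
Define $f_A$ by \eqref{fA} with $F^a$ in place of $F$. In other words, $f_A=\omega(F^a*e_{A^c})$, taken at $\eps_k=0$ for $k\notin A$. For $j\in A$, equations \eqref{kin2}, \eqref{cyc} and \eqref{ee} give
\begin{equation}
\begin{aligned}
\Res_{\eps_j=0}f_A&=i\,\omega(e_j*F^a*e_{A^c})-ie^{ia_j}\omega(F^a*e_j*e_{A^c})\\
&=i\bigl(\beta_j-e^{ia_j}\bigr)f_{A\setminus j}.
\end{aligned}
\end{equation}
The functions $P_A=\eps_Af_A$ are real-analytic in $\eps$ and $a$. Since $\partial\delta_j/\partial\theta_k=G_{jk}$ for $k\ne j$, they satisfy
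\begin{equation}\label{rec}
P_A\big|_{\eps_j=0}=\Bigl(a_j-\sum_{k\in A\setminus j}G_{jk}\eps_k+\dots\Bigr)P_{A\setminus j},
\end{equation}
where the dots denote terms of degree at least two. The coefficient of the monomial $\eps_A$ in $P_A$ is $F_A^c(\Psi)$. The leading part of $P_I$ is thus given by lemma~\ref{L-series} of appendix~\ref{A-S}.

Now put $\eps_j=t$ for all $j$ and
\[
a_j=Q_j(\theta')-Q_j(\theta)=t\sum_kG_{jk}+O(t^2).
\]
The matrix $D^I$ of that lemma becomes $tG+O(t^2)$. Hence $f_I=t^{-n}P_I$ tends to \eqref{conn} as $t\to0$. On the other hand, $\beta=\gamma\alpha_L$ for this choice of $a_j$. As in \eqref{key} we get $f_I=\omega(R*\gamma(N))$, which tends to the right-hand side of \eqref{main}.
\end{proof}

The kernel $F=\one$ satisfies \eqref{kin2} with $\gamma=1$, and for it $R=\one$. In this case proposition~\ref{P-conn} says that $\la\Psi|\hat\rho_I|\Psi\ra=\det G$. This is \eqref{diagrho}, and proposition~\ref{P-diag} is proved.

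\section{Four-particle states\label{S-4}}

Here we prove proposition~\ref{P-false}. The argument does not use definition~\ref{D-mean} or the preceding two sections.

\subsection{The $S$-matrix and the operator}

We need the following properties. First, $S(0)=-P$. Second, there are orthonormal vectors $v_\pm\in V$ such that
\begin{equation}\label{Sv}
\begin{aligned}
S\,v_+\otimes v_+&=S_0\,v_+\otimes v_+,\\
S\,v_\pm\otimes v_\mp&=S_0\,(S_T\,v_\pm\otimes v_\mp+S_R\,v_\mp\otimes v_\pm),
\end{aligned}
\end{equation}
with scalar functions $S_0$, $S_T$, $S_R$. We put $\eta=-iS_T'(0)$. In the sine-Gordon model $v_\pm$ are the soliton and the antisoliton, and \cite{ZZ}
\begin{equation}\label{eta}
S_T(\theta)=\frac{\sinh(\theta/\xi)}{\sinh((i\pi-\theta)/\xi)},\qquad\eta=-\frac1{\xi\sin(\pi/\xi)}.
\end{equation}

Third, the mean values of the operator have the form
\begin{equation}\label{uG}
\la\cO\ra=\sum_{j,k}u(\theta_j,\theta_k)\,(G^{-1})_{jk},\qquad u(0,0)=M^2,\quad M=p'(0),
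\end{equation}
with a real-analytic function $u$. For $\Theta$ this follows from the standard relation $\la\Theta\ra=E/L+dE/dL$, where $E=M\sum_j\cosh\theta_j$. Indeed, the $\delta_j$ depend only on differences of rapidities, so \eqref{BY} gives
\[
\sum_kG_{jk}=ML\cosh\theta_j,\qquad\sum_kG_{jk}\frac{d\theta_k}{dL}=-M\sinh\theta_j.
\]
Hence $u=M^2\cosh(\theta_j-\theta_k)$, in agreement with \cite[eq.~(4.16)]{Heg}. The energy density, whose mean value is simply $E/L$, also satisfies \eqref{uG}, with $u=M^2\cosh\theta_j\cosh\theta_k$.

\subsection{Small rapidities}

We consider only states in which at most one particle has the internal state $v_-$ and all the others have $v_+$. Subsets of the particles are then in states of the same kind. The bases $\Psi^s_A$ are chosen with a definite number of factors $v_-$, which in the sine-Gordon model means a definite topological charge.

At $\theta=0$ the operator $S_w$ is, up to a sign, the permutation that carries the content of the $l$-th factor to $V_{w_l}$. In particular, $T_1$ is a cyclic shift up to a sign, and its spectrum in each of our sectors is simple. So the polarizations are analytic near $\theta=0$, and at $\theta=0$ they are plane waves.

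Let $w$ be an ordering that begins with $j,k$. Then $S_wT_jS_w^{-1}$ is a product of $S$-matrices in which only the rightmost factor $S_{jk}$ depends on $\theta_k$. First order perturbation theory gives
\begin{equation}
G_{jk}=i\,\la S_w\Psi|S_{jk}^{-1}S'_{jk}|S_w\Psi\ra,\qquad j\ne k.
\end{equation}
Put $h=-iS(0)^{-1}S'(0)$. At $\theta=0$ all off-diagonal entries of $G$ are therefore equal to $-\varphi$, where $\varphi=\la\Psi|h_{12}|\Psi\ra$. The row sums of $G$ equal $z=ML$. So for $m$ particles at $\theta=0$
\begin{equation}\label{zero}
\rho=z(z+m\varphi)^{m-1},\qquad\rho\sum_{j,k}(G^{-1})_{jk}=m(z+m\varphi)^{m-1}.
\end{equation}

On our sectors, the operator that multiplies each polarization by its value of $\varphi$ is
\begin{equation}\label{phiop}
h_{12}\quad\text{for }m=2,\qquad\tfrac13(h_{12}+h_{23}+h_{31})\quad\text{for }m=3.
\end{equation}
Indeed, these operators preserve the sectors and commute with the cyclic shift. Hence they are diagonal on the plane waves, and their mean values there equal that of $h_{12}$.

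\subsection{Comparison with the conjecture}

The map $\theta\mapsto Q/L$ differs from the diffeomorphism $\theta_j\mapsto p(\theta_j)$ by $O(1/L)$, together with its derivatives. So solutions of \eqref{BY} lie within $O(1/L)$ of any given point near $\theta=0$. We compare \eqref{PT} with \eqref{uG} for $n=0,1,2$ in turn, and use the continuity of $\cF^s$. The hypothesis of the proposition forces
\begin{equation}\label{F12}
\cF(\emptyset)=0,\qquad\cF^s(\{j\})=u(\theta_j,\theta_j),\qquad\cF^s(\{1,2\})=-G^s_{12}\sum_{j,k=1}^2u(\theta_j,\theta_k).
\end{equation}
Here $G^s$ is the two-particle Gaudin matrix, which is symmetric because $T_1T_2=1$.

Now let $n=4$. The terms with $|A|\ge3$ contribute $O(L)$ to $\rho\la\cO\ra_{\rm PT}$. The remaining terms, and also $\rho\la\cO\ra$, are cubic polynomials in $L$ with coefficients analytic near $\theta=0$. Both have the leading coefficient $\sum_ju(\theta_j,\theta_j)\prod_{k\ne j}p'(\theta_k)$. Since $\rho=L^4\prod_jp'(\theta_j)+O(L^3)$, we get the expansion in \eqref{error} with an analytic function $D$. It remains to compare the coefficients of $L^2$ at $\theta=0$.

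Let $|j\ra$ be the vector with $v_-$ in the $j$-th place and $v_+$ elsewhere. We choose the polarization that at $\theta=0$ equals
\begin{equation}
\Psi=\tfrac12\bigl(|1\ra-|2\ra+|3\ra-|4\ra\bigr).
\end{equation}
By \eqref{Sv}, on the span of $v_\pm\otimes v_\mp$ the matrix $h$ has equal diagonal entries, and both its off-diagonal entries are $\eta$. Hence $\la\Psi|h_{jk}|\Psi\ra=\kappa+(-1)^{j-k}\eta/2$, with $\kappa$ independent of $j$ and $k$. Denote this number by $h_{\rm n}$ for cyclic neighbours and by $h_{\rm o}$ for opposite places. Then $h_{\rm n}-h_{\rm o}=-\eta$.

By \eqref{uG} and \eqref{zero}, $\rho\la\cO\ra=4M^2(z+4h_{\rm n})^3$. The true coefficient of $M^2z^2$ is therefore $48h_{\rm n}$.

In \eqref{PT} there are four subsets with $|A|=1$. Each has $\cF^s=M^2$ and $\rho^t=z(z+3\varphi^t)^2$. By \eqref{phiop} the average of $\varphi^t$ with the weights $|C_{st}|^2$ is $(2h_{\rm n}+h_{\rm o})/3$. These subsets contribute $16h_{\rm n}+8h_{\rm o}$.

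There are six subsets with $|A|=2$. Each has $\cF^s=4M^2\varphi^s$ and $\rho^t=z^2+O(z)$. The operator $S_{A|A^c}$ carries the content of the first two factors to $V_A$, so the average of $\varphi^s$ is $h_{\rm n}$. These subsets contribute $24h_{\rm n}$. Altogether
\begin{equation}
D(0)=48h_{\rm n}-(16h_{\rm n}+8h_{\rm o})-24h_{\rm n}=8(h_{\rm n}-h_{\rm o})=-8\eta.
\end{equation}

Suppose that $S_{A|A^c}$ is omitted from \eqref{branch}. Every triple of places contains two neighbouring pairs and one opposite pair, so the first contribution is unchanged. The second becomes $4(4h_{\rm n}+2h_{\rm o})$, and $D(0)=-16\eta$. Together with \eqref{eta} this proves proposition~\ref{P-false}.\qed

\section{Mean values in the multicomponent Bose gas\label{S-B}}

In this section we show that definition~\ref{D-mean} gives the exact quantum mechanical mean value in a model with non-diagonal scattering. Consider bosons with an internal space $V$ of any dimension and with the Hamiltonian $-\sum_j\partial_j^2+2c\sum_{j<k}\delta(x_j-x_k)$, where $c>0$. Here
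\begin{equation}
p(\theta)=\theta,\qquad S(\theta)=\frac{\theta-icP}{\theta+ic}.
\end{equation}
In the sector $x_1<x_2<\cdots$ the Bethe wave function \cite{Yang} of the particles of $A$ is the linear map
\begin{equation}
\psi_A(x;\theta)=\sum_w\exp\Bigl(i\sum_l\theta_{w_l}x_l\Bigr)\,\iota_wS_w(\theta)\ :\ V_A\to V^{\otimes|A|}.
\end{equation}
The sum runs over the orderings of $A$, and $\iota_w$ puts $V_{w_l}$ in the $l$-th place. If \eqref{BY} holds, then $\psi_I\Psi$ is an eigenfunction on the circle.

\begin{prop}
Let $\cO$ conserve the number of particles and act only in an interval $[0,\ell]$, $\ell\le L$. It may be a bounded operator or a normal ordered product of fields. Then its form factors satisfy \eqref{kin}, and its mean value in an eigenstate $\psi_I\Psi$ with distinct rapidities is exactly $\cN/\la\Psi|\hat\rho_I|\Psi\ra$, with $\cN$ given by \eqref{main}.
\end{prop}

\begin{proof}
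We enlarge the algebra of kernels by allowing different subsets in the bra and in the ket. The components are now maps $X_{A'A}:V_A\to V_{A'}$ with $|A'|=|A|$. They depend on the $\eps_j$ with $j\in A'$, and may have simple poles at $\eps_j=0$ for $j\in A\cap A'$. The product is
\begin{equation}
(X*Y)_{A'A}=\sum S_{B'|C'}(\theta')^{-1}(X_{B'B}\otimes Y_{C'C})\,S_{B|C}(\theta),
\end{equation}
with independent partitions of $A'$ and $A$ such that $|B'|=|B|$. The automorphism $\alpha_x$ multiplies $X_{A'A}$ by $\exp ix(\sum_A\theta_j-\sum_{A'}\theta'_j)$, and $\gamma$ multiplies it by $e^{ia|A|}$. Associativity, the rule \eqref{Leib}, and the cyclic property with $\beta=\gamma\alpha_L$ hold with the same proofs as before.

If the coordinates are split into a left group $x$ and a right group $y$, then
\[
\psi_A(x,y)=\sum\bigl(\psi_B(x)\otimes\psi_C(y)\bigr)S_{B|C},
\]
where $|B|$ is the number of coordinates in $x$ and $C=A\setminus B$. Hence the kernel of the overlaps $\int\psi_{A'}(x;\overline{\theta'})^\dagger\psi_A(x;\theta)\,dx$ on the union of two adjacent intervals is the $*$-product of the kernels for these intervals.

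Let $K_{[x,y]}$ be this kernel for the interval $[x,y]$. Let $J$ and $J^-$ be the kernels for the half-lines $x>0$ and $x<0$. They are defined by analytic continuation from $\operatorname{Im}\theta'_j<0$ and $\operatorname{Im}\theta'_j>0$, respectively. Then
\begin{equation}\label{KJ}
\alpha_x(J)=K_{[x,y]}*\alpha_y(J),\qquad\alpha_y(J^-)=\alpha_x(J^-)*K_{[x,y]}.
\end{equation}
It follows that $J^-*J$ is invariant under all $\alpha_x$. Its components with $A\ne\emptyset$ must therefore vanish, so $J^-=J^{-1}$. In appendix~\ref{A-J} we show that $J$ has only the allowed poles and satisfies $\Res_jJ=-iJ*e_j$.

Let $O$ be the holomorphic kernel of the matrix elements of $\cO$ on $[0,\ell]$. Let $\cO_a$ be the product of $\cO$ and $e^{ia\nu}$, where $\nu$ is the number of particles to the right of $\ell$. The form factors of $\cO_a$ on the line are
\[
F^a=J^{-1}*O*\gamma\alpha_\ell(J).
\]
By \eqref{Leib} they satisfy \eqref{kin2}. The components of this equation with $A'=A$ are precisely \eqref{kin}.

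The pair $\theta'_j=\theta_j+a/L$, $\Psi'=\Psi$ solves \eqref{tBY}. By \eqref{KJ} and the cyclic property, for small $a\ne0$ the matrix element of $\cO_a$ on $[0,L]$ between the two wave functions is
\[
\omega\bigl(O*\gamma(K_{[\ell,L]})\bigr)=\omega\bigl(O*\gamma\alpha_\ell(J)*\gamma\alpha_L(J)^{-1}\bigr)=\omega(F^a).
\]
As $a\to0$ the left-hand side tends to $\la\psi_I\Psi|\cO|\psi_I\Psi\ra$. The right-hand side runs through an approximating sequence, so it tends to \eqref{main}. For $\cO=1$ we have $F^0=\one$, which gives the squared norm $\la\Psi|\hat\rho_I|\Psi\ra$.
\end{proof}

The particle density has the mean value $n/L$, which is \eqref{uG} with $u=1$. Moreover $\eta=1/c$. By section~\ref{S-4}, the conjecture \eqref{PT} fails in this model too, whenever $\dim V\ge2$.

\section*{Conclusion}

We have shown that the P\'almai--Tak\'acs formula is false, and have replaced it by the sum over partitions \eqref{main}, valid for any factorized $S$-matrix and any number of particles. The missing terms are the off-diagonal elements of $\hat F_A$ and $\hat\rho_A$ in the basis of polarizations. In relativistic theories the new formula rests on the off-diagonal formula \eqref{off} with a twist. In the Bose gas it is unconditional.

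By Jacobi's identity for complementary minors, \eqref{conn} can be written as
\[
\la\cO\ra=\sum_{A\subset I}F_A^c(\Psi)\,\det_{j,k\in A}(G^{-1})_{jk}.
\]
For diagonal scattering, the LeClair--Mussardo series is the thermodynamic limit of this identity \cite{Poz}. We have not taken the corresponding limit here. It requires control of $F^c_A(\Psi)$ for polarizations of an extensive number of particles, and remains open.

\appendix

\section{Solution of the scalar recursion\label{A-S}}

The following lemma is a determinant form of the graph expansions of \cite{PT2,BW}.

\begin{lemma}\label{L-series}
Let $P_A$, $A\subset I$, be power series in the variables $a_k$, $k\in I$, and $\eps_j$, $j\in A$, that satisfy \eqref{rec}. Let $c_A$ be the coefficient of the monomial $\eps_A$ in $P_A$. Define a matrix with indices in $A$ by
\[
D^A_{jj}=a_j-\sum_{l\in A\setminus j}G_{jl}\eps_l,\qquad D^A_{jk}=G_{jk}\eps_k\quad(j\ne k).
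\]
Then, up to terms of total degree greater than $|A|$,
\begin{equation}\label{sol}
P_A=\sum_{B\subset A}c_B\,\eps_B\det_{j,k\in A\setminus B}D^A_{jk}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $A=\emptyset$ being trivial. Denote the right-hand side of \eqref{sol} by $p_A$, and put $\eps_j=0$ in it. The terms with $j\in B$ vanish. In the other terms the $j$-th column of the determinant contains only the diagonal entry. Hence $p_A|_{\eps_j=0}=D^A_{jj}\,p_{A\setminus j}$.

By \eqref{rec} and the induction hypothesis, the restriction of $P_A-p_A$ to $\eps_j=0$ has no terms of degree at most $|A|$. This holds for each $j\in A$. So the only monomial of such degree that can occur in $P_A-p_A$ is $\eps_A$.

It remains to check that its coefficient in $p_A$ is $c_A$. Let $B\ne A$. To find the coefficient of $\eps_{A\setminus B}$ in the corresponding determinant, we may put $a=0$ and $\eps_l=0$ for $l\in B$. Every row of that determinant then sums to zero, so it vanishes.
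\end{proof}

\section{Poles of the half-line overlap\label{A-J}}

\begin{lemma}
Near $\eps=0$ the component $J_{A'A}$ has at most simple poles at $\eps_j=0$, $j\in A\cap A'$, and no other singularities. Moreover $\Res_jJ=-iJ*e_j$.
\end{lemma}

\begin{proof}
For $r=1,2$ let $\Delta_r$ multiply the component $(A',A)$ by $\sum_{A'}(\theta'_j)^r-\sum_A\theta_j^r$. Let $u_1$ and $u_2$ be the kernels whose only non-zero components are the one-particle ones, $(u_1)_{kj}=1$ and $(u_2)_{kj}=\theta'_k+\theta_j$. We claim that
\begin{equation}\label{Green}
i\Delta_rJ=u_r*J,\qquad r=1,2.
\end{equation}
For $r=1$ this follows by differentiating $J=K_{[0,y]}*\alpha_y(J)$ at $y=0$.

For $r=2$ let $\operatorname{Im}\theta'_j<0$ and apply Green's formula for the Laplacian in the domain $0<x_1<x_2<\cdots$. On a face $x_l=x_{l+1}$ both wave functions are symmetric in the places $l$ and $l+1$, and the symmetric part of $(\partial_{l+1}-\partial_l)\psi$ equals $c\psi$. So the boundary terms on this face cancel. The face $x_1=0$ gives $u_2*J$.

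We now use induction on $|A|$. For one particle $J_{kj}=1/\bigl(i(\theta'_k-\theta_j)\bigr)$, and the lemma holds. Let $|A|\ge2$ and put $U=\eps_{A\cap A'}J_{A'A}$. By \eqref{Green} and the induction hypothesis, $\Delta_1U$ and $\Delta_2U$ are holomorphic. The polynomial $\Delta_1$ has degree one in $\eps$, and $\Delta_2$ does not vanish identically on the hyperplane $\Delta_1=0$. The identity $\Delta_2(\Delta_1U)=\Delta_1(\Delta_2U)$ then shows that $\Delta_1U$ is divisible by $\Delta_1$. So $U$ is holomorphic.

Finally, take the residue of \eqref{Green} with $r=1$ at $\eps_j=0$, $j\in A\cap A'$. By the induction hypothesis,
\[
i\Delta_1\Res_jJ=u_1*\Res_jJ=-i\,u_1*J*e_j=(\Delta_1J)*e_j
\]
in the component $(A',A)$. At $\eps_j=0$ the factors $\Delta_1$ on the two sides coincide and are not identically zero. Cancelling them completes the proof.
\end{proof}

\end{document}
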